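\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{ABSOLUTE CHOREOGRAPHIES OF EVERY ALGEBRAIC KNOT TYPE IN THE PLANAR PROBLEM OF POINT VORTICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct periodic motions of any number of point vortices with prescribed topology. The link of every singular point of a complex plane curve is the closed braid of a periodic vortex motion in the fixed frame. The intensities may be any positive numbers that are constant on each component of the link. Moreover, every algebraic knot of multiplicity $n\ge3$ is traced by a non-rigid absolute choreography of $n$ identical vortices. No smallness, non-resonance or non-degeneracy condition is imposed. The proof combines a priori estimates in terms of winding numbers with a computation of the Leray--Schauder degree. We also show that the Thomson polygon is the only absolute choreography on a simple closed curve.
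\end{abstract}

\paragraph{1. Equations of motion and first integrals.}
Consider $n$ point vortices with complex coordinates $z_j$ and intensities $\Gamma_j>0$. With a suitable unit of time, their motion is governed by
\begin{equation}\label{abs}
\dot z_j=iF_j(z),\qquad F_j(z)=\sum_{k\ne j}\frac{\Gamma_k}{\bar z_j-\bar z_k}.
\end{equation}
These equations conserve the energy $-\sum_{j<k}\Gamma_j\Gamma_k\ln|z_j-z_k|$, the moment $\sum\Gamma_j|z_j|^2$ and the center of vorticity, which we place at the origin. The scaling $z(t)\mapsto cz(t/c^2)$ lets us take all periods equal to $2\pi$. In a frame rotating with angular velocity $-\alpha$, the equations become
\begin{equation}\label{rot}
(D-\alpha)z=F(z),\qquad D=-i\,\frac d{dt}.
\end{equation}

A solution of \eqref{rot} with $\Gamma_j=1$ is a (simple) \emph{choreography} if
\[
z_j(t)=u(t+2\pi j/n),\qquad j\in\mathbb Z_n,
\]
for a $2\pi$-periodic function $u$. It is \emph{absolute} if $\alpha=0$, and \emph{relative} otherwise. It is \emph{rigid} if the mutual distances are constant, as for the rotating Thomson polygon. During the time $2\pi/n$ the vortices of a choreography draw a braid. The closure of this braid is the \emph{knot of the choreography}.

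Borisov, Mamaev and Kilin \cite{BMK1,BMK2} found relative choreographies and countably many absolute ones for $n=3,4$, using integrable cases. For general $n$, Garc\'ia-Azpeitia and Ize \cite{GI} obtained global branches of relative periodic solutions issuing from the polygon. Calleja, Doedel and Garc\'ia-Azpeitia \cite{CDG} showed that suitable resonant members of these branches are absolute choreographies, and located them numerically. Wang \cite{W} obtained infinitely many non-trivial relative choreographies by means of holomorphic spheres.

Other constructions replace a vortex or a body by a small, rapidly rotating cluster. This idea appears in Khanin's work on quasiperiodic motions \cite{Kh}. It is used for periodic vortex motions in domains in \cite{BG,Ge}, where \cite{BG} relies on a degree theory, and for cabled braids in the $N$-body problem in \cite{FG}. Braids of vortex motions were computed for three vortices of zero total intensity in \cite{BSA}, and numerically for a few identical vortices in \cite{Sm}.

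In this paper the braid is chosen in advance. Such problems are solved for bodies with a strong force by minimizing the action \cite{Mo}, but the action of a vortex system is unbounded on both sides. We show that all algebraic links nevertheless occur (Theorem~\ref{T1}), and that algebraic knots occur as non-rigid absolute choreographies (Theorem~\ref{T2}). Small clusters appear only at the end of a deformation; the solutions obtained are not assumed to be close to any limiting motion.

The choice of algebraic links is suggested by singularity theory. For identical vortices, the flow \eqref{abs} is a reparametrized symplectic parallel transport between the level sets of $\prod_{j<k}(z_j-z_k)$. Periodic points of such monodromy maps are known to be related to holomorphic arcs \cite{DL,McL}. We use no result of that theory.

\paragraph{2. Winding numbers and a priori estimates.}
We shall need a slightly more general system, with arbitrary couplings $\mu_{jk}=\mu_{kj}>0$:
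\begin{equation}\label{gen}
(D-\alpha)z=F^\mu(z),\qquad F^\mu_j(z)=\frac1{\Gamma_j}\sum_{k\ne j}\frac{\mu_{jk}}{\bar z_j-\bar z_k}.
\end{equation}
Equation \eqref{rot} is the case $\mu_{jk}=\Gamma_j\Gamma_k$. Put $(a,b)=\Re\sum\Gamma_ja_j\bar b_j$ and $|a|^2=(a,a)$. For loops, $\langle a,b\rangle$ is the mean of $(a,b)$ over the period. For both vector and scalar loops, $\|a\|^2$ is the mean of $|a|^2$. For every $v\in\mathbb C^n$,
\begin{equation}\label{pair}
(F^\mu(z),v)=\sum_{j<k}\mu_{jk}\Re\frac{v_j-v_k}{z_j-z_k}.
\end{equation}
Taking $v=z$ shows, in particular, that a rigid motion is a uniform rotation. For a loop without collisions, let $\ell_{jk}$ be the winding number of $z_j-z_k$ about zero.

\begin{pro}\label{P1}
Every $2\pi$-periodic solution of \eqref{gen} satisfies
\[
\langle (D-\alpha)z,z\rangle=\sum_{j<k}\mu_{jk},\qquad
\|(D-\alpha)z\|^2=\|F^\mu(z)\|^2=E,
\]
where $E=\sum_{j<k}\mu_{jk}(\ell_{jk}-\alpha)$.
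\end{pro}

\begin{proof}
Average \eqref{pair} with $v=z$ and with $v=(D-\alpha)z$, and use $\Re(Df/f)=\frac d{dt}\arg f$.
\end{proof}

The second identity reflects the fact that the energy and the total winding angle are conjugate harmonic functions; compare Berger \cite{Be}. It allows the winding numbers to control all mutual distances.

\begin{pro}\label{P2}
There is a constant $C$, depending only on the intensities, such that for every $2\pi$-periodic solution of \eqref{gen} and every pair with $\ell_{jk}>\alpha$,
\begin{equation}\label{est}
\frac{\mu_{jk}}{C\sqrt E}\,e^{-CE/\mu_{jk}}\le|z_j(t)-z_k(t)|\le\frac{C\sqrt E}{\ell_{jk}-\alpha}\,e^{CE/\mu_{jk}}\quad\text{for all }t.
\end{equation}
\end{pro}

\begin{proof}
Let $f=z_j-z_k$. Fix $t$ and put $\nu=f/|f|$. Set $v_l=\nu$ if $\Re\bar\nu(z_l-z_k)>0$, and $v_l=0$ otherwise. All terms on the right of \eqref{pair} are then non-negative, and the term of the pair $j,k$ equals $\mu_{jk}/|f|$. Hence
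\[
\frac{\mu_{jk}}{|f|}\le\Bigl(\sum_l\Gamma_l\Bigr)^{1/2}|F^\mu(z)|.
\]
Together with Proposition~\ref{P1}, this gives
\[
a_1:=\|(D-\alpha)f\|\le C_1\sqrt E,\qquad a_2:=\|1/f\|\le C_1\sqrt E/\mu_{jk}.
\]
Now consider the function $(D-\alpha)f/f$. Its imaginary part is $-\frac d{dt}\ln|f|$, so by the Cauchy--Schwarz inequality
\[
\max|f|\le e^{2\pi a_1a_2}\min|f|.
\]
Its real part has mean $\ell_{jk}-\alpha$, so $\min|f|\le a_1/(\ell_{jk}-\alpha)$. Finally, $\max|f|\ge1/a_2$. These three inequalities give \eqref{est}.
\end{proof}

\paragraph{3. Algebraic braids and symmetric loops.}
Fix an integer $L\ge1$ and put $\zeta=e^{2\pi i/L}$. By a \emph{model} we mean a finite family of distinct polynomials $\gamma_j(s)$, $j\in J$, with $\gamma_j(0)=0$, such that

$1^\circ$ the family is invariant under $\gamma(s)\mapsto\gamma(\zeta s)$;

$2^\circ$ every orbit of this substitution, called a \emph{branch}, contains a polynomial whose coefficients are real and non-negative.

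Two permutations $\sigma,\tau$ of $J$ are then defined by $\gamma_{\sigma j}(s)=\gamma_j(\zeta s)$ and $\gamma_{\tau j}(s)=\overline{\gamma_j(\bar s)}$. They satisfy $\tau\sigma=\sigma^{-1}\tau$. For small $\rho>0$, the points $\gamma_j(\rho e^{it})$, $0\le t\le2\pi/L$, form a braid with permutation $\sigma$.

We use two classical facts about a germ of a reduced complex plane curve \cite[Chapters 2, 4, 5]{Wa}. Its link, called an \emph{algebraic link}, is the closure of the braid drawn in this way by its Puiseux expansions. The isotopy type of the link is determined by the characteristic exponents of the branches and by their pairwise orders of contact. The closure of the braid of a model is thus the link of the curve $\prod_j(\eta-\gamma_j(s))=0$, $\xi=s^L$, in the $(\xi,\eta)$-plane.

\begin{pro}\label{P3}
The link of every germ of multiplicity $n$ is the closed braid of a model with $n$ elements.
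\end{pro}

\begin{proof}
Choose coordinates in which the line $\xi=0$ is not tangent to the germ. There are then $n$ Puiseux expansions in $s=\xi^{1/L}$, for a suitable $L$. Truncate them beyond all characteristic exponents and orders of contact, and pick one from each branch.

Assign distinct positive numbers to the different $\sigma$-orbits of initial segments of these polynomials. Replace each non-zero coefficient by the number assigned to the initial segment that ends with it. The exponents present in each polynomial do not change. Two new polynomials have initial segments of a given order in the same $\sigma$-orbit exactly when these segments coincide, since their coefficients are non-negative. By construction this happens exactly when the old segments lay in one orbit. Thus the characteristic exponents and the orders of contact are preserved, and the orbits of the new polynomials form the required model.
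\end{proof}

Given a model, choose intensities $\Gamma_j>0$ that are constant on each branch. Let $X_J$ be the real Banach space of continuous $2\pi$-periodic loops with
\begin{equation}\label{sym}
\sum_j\Gamma_jz_j=0,\qquad z_{\sigma j}(t)=z_j(t+2\pi/L),\qquad z_{\tau j}(t)=\overline{z_j(-t)}.
\end{equation}
The vortices of one branch therefore follow one another along a common closed curve. The loop $\gamma_j(\rho e^{it})$, with its center of vorticity subtracted, lies in $X_J$; we call it the \emph{model loop}.

Loops without collisions form an open subset of $X_J$. Let $\Omega_J$ be its connected component containing the model loops with small $\rho$. All loops in $\Omega_J$ have the closed braid of the model, and their winding numbers are $\ell_{jk}=\operatorname{ord}_0(\gamma_j-\gamma_k)$. Put
\[
m(J)=\min_{j\ne k}\ell_{jk}\ge1,
\]
with $m(J)=\infty$ if $J$ has one element.

\paragraph{4. Periodic solutions of a prescribed algebraic type.}
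Let the couplings $\mu_{jk}$ be invariant under $\sigma$ and $\tau$. The solutions of \eqref{gen} in $\Omega_J$ are the zeros of the map
\[
\cF(z)=z-(D+\tfrac12)^{-1}\bigl[(\alpha+\tfrac12)z+F^\mu(z)\bigr],\qquad \cF\colon\Omega_J\to X_J .
\]
The operator $(D+\frac12)^{-1}$ preserves \eqref{sym} and is bounded from $C^0$ to $C^1$. Hence $\cF$ is a compact perturbation of the identity on the closure of each bounded open set
\begin{equation}\label{dom}
\{z\in\Omega_J:\ K^{-1}<|z_j(t)-z_k(t)|<K\ \text{for all }t\text{ and }j\ne k\}.
\end{equation}
Let $(\alpha,\mu)$ range over a compact set on which $\alpha<m(J)$ and $\mu_{jk}>0$. By Proposition~\ref{P2}, all zeros of $\cF$ lie in \eqref{dom} when $K$ is large. The Leray--Schauder degree $d(J)$ of $\cF$ on this set is therefore defined, and \emph{it depends neither on $\alpha<m(J)$ nor on $\mu$}. The standard properties of the degree used below can be found in \cite{De}.

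\begin{teo}\label{T1}
For every model and all positive intensities constant on its branches, $d(J)=\pm1$. Consequently, equation \eqref{rot} has a solution in $\Omega_J$ for every $\alpha<m(J)$, and in particular for $\alpha=0$. Every algebraic link of multiplicity $n$ is the closed braid of a periodic motion of $n$ vortices in the fixed frame.
\end{teo}

\begin{proof}
In view of Proposition~\ref{P3}, it is enough to prove that $d(J)=\pm1$. We use induction on the number of vortices. For one vortex $X_J=\{0\}$ and $d(J)=1$. Let $J$ have at least two elements, and write $m=m(J)$.

\smallskip
$1^\circ$ \emph{Clusters.} The polynomials $\gamma_j$ have the same terms of degree less than $m$. Divide $J$ into \emph{clusters} $A,B,\dots$ according to the coefficient $q_A$ of $s^m$. There are at least two clusters. We have $\ell_{jk}=m$ for vortices of different clusters and $\ell_{jk}>m$ inside a cluster. Also $q_{\sigma A}=\zeta^mq_A$ and $q_{\tau A}=\bar q_A$. Let $p$ be the order of the root of unity $\zeta^m$.

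Each $\sigma$-orbit of clusters contains exactly one cluster with $q_A\ge0$; we call it \emph{principal}. If a branch meets a principal cluster $A$, then its non-negative member has the coefficient $|q_A|=q_A$ and so belongs to $A$. Therefore $A$ is itself a model, with $L$ replaced by $L/p$ if $q_A>0$ and unchanged if $q_A=0$. Moreover, $m(A)>m$.

Put $\Gamma_A=\sum_{j\in A}\Gamma_j$. For $0<\eps\le\frac12$ we write
\begin{equation}\label{sub}
z_j=\eps^{-1/2}e^{imt}y_A+\eps^{1/2}w_j\quad(j\in A),\qquad \sum_{j\in A}\Gamma_jw_j=0 .
\end{equation}
The loop $y$ belongs to the space $Y$ defined by
\[
\sum_A\Gamma_Ay_A=0,\qquad y_{\sigma A}(t)=\zeta^my_A(t+2\pi/L),\qquad y_{\tau A}(t)=\overline{y_A(-t)}.
\]
The loop $w$ is determined, through $\sigma$, by its restrictions $w^A\in X_A$ to the principal clusters, and these restrictions are arbitrary. So \eqref{sub} defines a linear isomorphism $S_\eps\colon Y\times\prod X_A\to X_J$, where the product is over the principal clusters.

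\smallskip
$2^\circ$ \emph{Deformation.} We compute $d(J)$ with the parameters
\[
\alpha=m-\eps,\qquad
\mu_{jk}=\begin{cases}\Gamma_j\Gamma_k&\text{for different clusters},\\ \eps\,\Gamma_j\Gamma_k&\text{inside a cluster}.\end{cases}
\]
Write $a\asymp b$ if $a/b$ lies between positive constants independent of $\eps$. Then $E\asymp\eps$. For different clusters, $\mu_{jk}\asymp1$ and $\ell_{jk}-\alpha=\eps$, so \eqref{est} gives $|z_j-z_k|\asymp\eps^{-1/2}$. Inside a cluster, $\mu_{jk}\asymp\eps$ and $\ell_{jk}-\alpha\asymp1$, so $|z_j-z_k|\asymp\eps^{1/2}$. Hence, for small $\eps$, \emph{all} solutions in $\Omega_J$ satisfy
\begin{equation}\label{sep}
|y_A-y_B|\asymp1\quad(A\ne B),\qquad |w_j-w_k|\asymp1\quad(j\ne k\text{ in one cluster}).
\end{equation}

For $j\in A$, put
\[
f_j=\sum_{B\ne A}\sum_{k\in B}\frac{\Gamma_k}{\bar y_A-\bar y_B+\eps e^{imt}(\bar w_j-\bar w_k)},\qquad
\Phi_A=\frac1{\Gamma_A}\sum_{j\in A}\Gamma_jf_j .
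\]
Let $F^A$ be the field $F$ of \eqref{abs} for the vortices of $A$ alone. Substitution of \eqref{sub} into \eqref{gen} gives
\[
(D+\eps)y_A=\eps\Phi_A,\qquad (D-m+\eps)w_j=F^A_j(w)+e^{imt}(f_j-\Phi_A).
\]

We pass to the limit as in the averaging method for the degree \cite{Ma}. Let $R_0$ be the operator of taking the mean, and let $R_\eps=\eps(D+\eps)^{-1}$ for $\eps>0$. Since $R_\eps=R_0+\eps(D+\eps)^{-1}(1-R_0)$, this is a continuous family of operators $C^0\to C^1$ for $0\le\eps\le\frac12$. Define $\cG_\eps(y,w)$ to be the vector with components
\[
y-R_\eps\Phi,\qquad
w_j-(D+\tfrac12)^{-1}\bigl[(m-\eps+\tfrac12)w_j+F_j^A(w)+e^{imt}(f_j-\Phi_A)\bigr].
\]
For $\eps>0$, the map $S_\eps^{-1}\cF S_\eps$ is obtained from $\cG_\eps$ by applying $(D+m+\frac12)^{-1}(D+\eps)$ to the first component. This operator is an invertible compact perturbation of the identity. Hence the two maps have the same zeros and, up to sign, the same degree.

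At $\eps=0$ we have $f_j=\Phi_A=\widehat F_A(y):=\sum_{B\ne A}\Gamma_B/(\bar y_A-\bar y_B)$. So $\cG_0$ is the direct product of the map $y\mapsto y-R_0\widehat F(y)$ and the maps $\cF$ of the principal clusters. The latter are taken with $\mu_{jk}=\Gamma_j\Gamma_k$ and $\alpha=m<m(A)$, so they have degree $\pm1$ by induction.

\smallskip
$3^\circ$ \emph{The centers of the clusters.} The zeros of $y-R_0\widehat F(y)$ lie in the space $Y_0\subset Y$ of constant loops. On $Y_0$ this map is the gradient of
\[
\Psi(y)=\frac12\sum_A\Gamma_A|y_A|^2-\sum_{A<B}\Gamma_A\Gamma_B\ln|y_A-y_B| .
\]
A point of $Y_0$ is determined by the real numbers $y_A$ for principal $A$. If $p=1$, all clusters are principal, and the only constraint is $\sum\Gamma_Ay_A=0$. If $p\ge2$, the only constraint is that $y_A=0$ when $q_A=0$. Let $\cC\subset Y_0$ be the open convex set where these $y_A$ are strictly ordered in the same way as the $q_A$ and, if $p\ge2$, are positive whenever $q_A>0$.

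The function $\Psi$ tends to $+\infty$ at the boundary of $\cC$ and at infinity. For $p=1$ its Hessian on $\cC$ is positive definite. For $p\ge2$, use the variables $x_A=\ln y_A$ of the clusters with $q_A>0$. Up to an affine function,
\[
\Psi=\frac p2\sum_A\Gamma_Ae^{2x_A}-p\sum_{q_A>q_B>0}\Gamma_A\Gamma_B\ln\bigl(1-e^{-p(x_A-x_B)}\bigr).
\]
The Hessian is again positive definite, because $-\ln(1-e^{-x})$ is convex for $x>0$. In both cases $\Psi$ has exactly one critical point $y^*$ in $\cC$, a non-degenerate minimum. By the reduction property of the degree, $y^*$ is a zero of $y-R_0\widehat F(y)$ of index $1$.

Let $\cU$ be the product of a small ball about $y^*$ in $Y$ and of sets \eqref{dom} for the principal clusters, with $K$ large. Then $\cG_0$ has no zeros on $\partial\cU$, and it has degree $\prod d(A)=\pm1$ on $\cU$. By homotopy invariance, the same is true of $\cG_\eps$ for small $\eps$.

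\smallskip
$4^\circ$ \emph{Identification of the component.} It remains to show that, for small $\eps$, the set $S_\eps(\overline\cU)$ lies in $\Omega_J$, and that $S_\eps(\cU)$ contains all zeros of $\cF$ in $\Omega_J$. The theorem then follows by excision.

Let $(y,w)\in\overline\cU$. The loop $S_\eps(y,w)$ is a positive multiple of $e^{imt}y+\eps w$. If $\eps$ is small, uniformly on $\overline\cU$, then $e^{imt}y+\theta w$ has no collisions for $0<\theta\le\eps$. The model loop has the form $\rho^m(e^{imt}y^\rho+w^\rho)$. As $\rho\to0$, the loop $y^\rho$ tends to the centered configuration $(q_A)$, which lies in $\cC$, while $w^\rho=O(\rho)$ and $(w^\rho)^A\in\Omega_A$. So for small $\rho$ the loops $e^{imt}y^\rho+\theta w^\rho$ have no collisions for $0<\theta\le1$.

Join $(y,w)$ to $(y^\rho,w^\rho)$ by a path along which the centers remain distinct and $w^A$ remains in $\Omega_A$. If $\theta$ is small enough, $e^{imt}y+\theta w$ has no collisions along this path. Thus $S_\eps(y,w)$ is connected to the model loop, and so lies in $\Omega_J$.

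Conversely, take a sequence of zeros $S_\eps(y,w)\in\Omega_J$ with $\eps\to0$. The continuous map $z\mapsto w^A$ sends $\Omega_J$ into $\Omega_A$, since it creates no collisions and sends the model loop into $\Omega_A$. By \eqref{sep} and the equation $\cG_\eps=0$, the sequence $(y,w)$ is bounded in $C^1$. A subsequence converges uniformly to a zero $(y^0,w^0)$ of $\cG_0$, with $y^0$ constant and without collisions, and with $(w^0)^A\in\Omega_A$. We claim that $y^0\in\cC$.

In each principal cluster $A$, choose an index $j_A$ whose polynomial has non-negative coefficients. By \eqref{sym}, the numbers $z_{j_A}(0)$ are real. They are distinct, so their order is the same throughout $\Omega_J$. On the model loop it is the order of the $q_A$. Since $\eps^{1/2}z_{j_A}(t)\to e^{imt}y^0_A$, the $y_A^0$ are in this order too.

Now let $p\ge2$, $q_A>0$ and $j=j_A$. Then $\sigma j\ne j$, and
\[
z_{\sigma j}(-\pi/L)=z_j(\pi/L),\qquad z_j(-\pi/L)=\overline{z_j(\pi/L)} .
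\]
These two points are distinct, so $\Im z_j(\pi/L)$ has a constant sign on $\Omega_J$. On the model loop this is the sign of $\sin(m\pi/L)$, which is non-zero since $\zeta^m\ne1$. In the limit we get $y_A^0\ge0$. Also $y^0_A\ne0$, because $\zeta^my^0_A=y^0_{\sigma A}\ne y^0_A$. This proves the claim.

Therefore $y^0=y^*$ and $(y^0,w^0)\in\cU$. As $\cU$ is open and the sequence was arbitrary, all zeros lie in $S_\eps(\cU)$ for small $\eps$.
\end{proof}

\begin{rem}
For $L=1$ the intensities are arbitrary positive numbers. Let $\ell_{jk}=\ell_{kj}$ be positive integers with $\ell_{jk}\ge\min(\ell_{jl},\ell_{lk})$ for all distinct $j,k,l$. For $1\le h\le\max\ell_{jk}$, label the classes of the equivalence relation ``$j=k$ or $\ell_{jk}>h$'' by distinct positive numbers, and take the label of $j$ as the coefficient of $s^h$ in $\gamma_j$. Theorem~\ref{T1} shows that these $\ell_{jk}$ are the winding numbers of a periodic solution of \eqref{abs}.
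\end{rem}

\paragraph{5. Relative and absolute choreographies.}
From now on $\Gamma_j=1$, $L=n\ge3$, and the model has one branch:
\begin{equation}\label{knot}
\gamma_j(s)=\gamma(\zeta^js),\qquad \gamma(s)=s^{\beta_1}+\dots+s^{\beta_g},\qquad 0<\beta_1<\dots<\beta_g .
\end{equation}
We require the numbers $n_0=n$, $n_i=\gcd(n_{i-1},\beta_i)$ to decrease strictly to $n_g=1$. The algebraic knots of multiplicity $n$ are exactly the closed braids of such models with $\beta_1>n$ \cite{Wa}. For $g=1$ these are torus knots, and for $g\ge2$ they are iterated torus knots. The elements of $X_J$ are the loops $z_j(t)=u(t+2\pi j/n)$ for which $u=\sum c_ke^{ikt}$ has real coefficients and no harmonics divisible by $n$.

\begin{teo}\label{T2}
Every algebraic knot of multiplicity $n\ge3$ is the knot of a non-rigid absolute choreography of $n$ identical vortices. More precisely:

$1^\circ$ if $g\ge2$, then for every $\alpha<\beta_1$, including $\alpha=0$, the set $\Omega_J$ contains a non-rigid choreography;

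$2^\circ$ if $g=1$ and $m=\beta_1>n$, then $\Omega_J$ contains at least $\max\bigl(1,\lfloor\frac{m-1}{2n}\rfloor\bigr)$ non-rigid absolute choreographies, no two of which differ by a rotation, a time shift or a relabeling.
\end{teo}

\begin{proof}
In case $1^\circ$, Theorem~\ref{T1} gives a solution. The number $\ell_{0j}$ is the first $\beta_i$ with $n\nmid j\beta_i$, so it equals $\beta_i$ for $j=n/n_{i-1}$. In a rigid motion all winding numbers coincide, so the solution is not rigid.

In case $2^\circ$, the solution given by Theorem~\ref{T1} may be the polygon, and we have to find others. All winding numbers now equal $m$. Multiply the first identity of Proposition~\ref{P1} by $m-\alpha$ and subtract it from the second. This gives
\begin{equation}\label{harm}
\sum_k(k-\alpha)(k-m)|c_k|^2=0 .
\end{equation}
So a solution with $\alpha<m$ and no harmonics in $[\alpha,m)$ has the form $ce^{imt}$. Put $\lambda=m-\alpha\in(0,m]$. The equation gives $c^2=(n-1)/(2\lambda)$, and the sign of $\Im u(\pi/n)$ selects $c>0$, as in step $4^\circ$ above. This polygon $u_\lambda$ is the only rigid solution in $\Omega_J$. For $\lambda<1$ it is the only solution in $\Omega_J$.

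We linearize $(D-\alpha)u-F_0$ at $u_\lambda$; the result is a form of Havelock's classical spectrum \cite{Ha}. Let $e_k=e^{ikt}$, and define $0\le\kappa<n$ by $k-m\equiv\kappa m\pmod n$. The derivative of $F_0$ sends $e_k$ to
\[
-c^{-2}e_{2m-k}\sum_{\omega^n=1,\ \omega\ne1}\frac{1-\omega^{\kappa+1}}{(1-\omega)^2}.
\]
The sum $\sum_\omega\omega^l/(1-\omega)$ equals $\frac{n-1}2$ for $l=0$ and $l-\frac{n+1}2$ for $1\le l<n$. Adding these values over $0\le l\le\kappa$, we find that the linearized operator is
\[
e_k\mapsto(k-\alpha)e_k+\lambda(1-b_\kappa)e_{2m-k},\qquad b_\kappa=\frac{\kappa(n-\kappa)}{n-1}.
\]
It multiplies $e_m$ by $2\lambda$. For each $h\ge1$ it has a block on the harmonics $m\pm h$, one of which is absent when $h\equiv\pm m\pmod n$. With $h\equiv\kappa m\pmod n$, the determinant of the block is
\[
\delta_h(\lambda)=\begin{cases}\lambda+h,&\kappa=1,\\ \lambda-h,&\kappa=n-1,\\ \lambda^2b_\kappa(2-b_\kappa)-h^2&\text{otherwise}.\end{cases}
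\]
Call $h$ \emph{critical} if $\delta_h$ vanishes somewhere on $(0,m]$. Since $b_\kappa(2-b_\kappa)\le1$, and $h=m$ has $\kappa=1$, every critical $h$ is less than $m$. For a critical $h$, the function $\delta_h$ is strictly increasing, and it is negative for $\lambda<1$.

Suppose that
\begin{equation}\label{crit}
r\text{ is critical},\qquad 2r,3r,\dots\text{ are not critical},\qquad\delta_r(m)\ne0 .
\end{equation}
Let $X^r\subset X_J$ consist of the loops whose harmonics satisfy $k\equiv m\pmod r$, that is, $u(t+2\pi/r)=e^{2\pi im/r}u(t)$. This subspace is invariant under $\cF$. By Proposition~\ref{P2}, the degree of $\cF$ on $\Omega_J\cap X^r$ does not depend on $\lambda\in(0,m]$. For $\lambda=\frac12$ it equals the index of $u_\lambda$.

The index of a non-degenerate $u_\lambda$ in $X^r$ is the product of the signs of the determinants of the blocks of $\cF'(u_\lambda)$, almost all of which are close to the identity. Up to factors independent of $\lambda$, these determinants are $2\lambda,\delta_r,\delta_{2r},\dots$ By \eqref{crit}, the polygon is non-degenerate at $\lambda=\frac12$ and at $\lambda=m$, and its indices there are opposite. Hence at $\lambda=m$, which is the fixed frame, there is another solution in $\Omega_J\cap X^r$. It is not rigid.

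Condition \eqref{crit} holds for every $r\equiv-m\pmod n$ with $m/2<r<m$. There are at least $\lfloor\frac{m-1}{2n}\rfloor$ such numbers. Two of them, $r\neq r'$, have least common multiple greater than $m$. A loop in $X^r\cap X^{r'}$ therefore has no harmonics in $[0,m)$, and by \eqref{harm} the only such solution is the polygon. So the solutions found for different $r$ have different sets of harmonics. This proves $2^\circ$ for $m>2n$.

For $n<m<2n$, the number $2n-m$ is critical. Let $r$ be the largest critical number; we only need to check that $\delta_r(m)\ne0$. Otherwise $2\le\kappa\le n-2$ and $b_\kappa<2$, so either $\kappa\in\{2,n-2\}$ or $(n,\kappa)=(6,3)$. In the first case,
\[
(n-1)^2r^2=4(n-2)m^2,\qquad r\equiv\pm2m\pmod n .
\]
Thus $n-2$ is a square and $n$ divides $12$, with $n\ge4$. So $n=6$ in both cases, and $r/m$ equals $4/5$ or $3/5$. This is impossible, because $m$ is $7$ or $11$.
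\end{proof}

\begin{rem}
For example, four identical vortices trace the $(2,13)$-cable of the trefoil in the fixed frame; here $\gamma=s^6+s^7$.

If a solution has period $2\pi/l$, then $l$ divides all its winding numbers. So $2\pi$ is the minimal period in case $1^\circ$ when $\gcd(\beta_1,\dots,\beta_g)=1$. By \eqref{harm}, it is also the minimal period in case $2^\circ$ when $m$ is prime. In particular, for every $n\ge3$ there are infinitely many non-rigid absolute choreographies that are not equivalent under scaling and the other symmetries.
\end{rem}

\paragraph{6. Self-intersections and further questions.}
The curves of the absolute choreographies found above are necessarily complicated, in the following sense.

\begin{pro}\label{P4}
If the function $u$ of an absolute choreography is injective on $\mathbb R/2\pi\mathbb Z$, then the choreography is the uniformly rotating Thomson polygon.
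\end{pro}

\begin{proof}
By the Schoenflies theorem, $u$ can be deformed through injective loops to $e^{it}$ or $e^{-it}$. So all $\ell_{jk}$ equal the same number $m=\pm1$. Since $E>0$ in Proposition~\ref{P1}, we have $m=1$. The derivation of \eqref{harm} does not require the $c_k$ to be real, so $\sum k(k-1)|c_k|^2=0$. The center of vorticity is at the origin, so $c_0=0$ and $u=c_1e^{it}$.
\end{proof}

The degree gives no information on the uniqueness or stability of the solutions in Theorems~\ref{T1} and~\ref{T2}, and we leave these questions open. Nor do we claim that only algebraic braids occur: the computations in \cite{Sm} show periodic motions of pseudo-Anosov type. It would be interesting to know which non-algebraic braids are realized by identical vortices.

\end{document}
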